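\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{asm}[thm]{Assumption}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cX{{\mathcal X}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\ve{\varepsilon}
\def\Om{\Omega}
\def\om{\omega}
\def\hcI{\widehat{\cI}}
\def\hPhi{\widehat{\Phi}}
\def\sig{\sigma_{\cQ(\cG)}}

\title{A short proof of martingale optimal transport duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

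\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the duality theorem of Cheridito, Kiiski, Pr\"omel and Soner on the Skorokhod space, for both upper semicontinuous and Borel functions and under the original hypotheses. Delta hedging the power payoff $|X_T|^q$ produces one function of finite price that controls both the size and the oscillations of a path. A Dini argument and one application of the Hahn--Banach theorem then yield the martingale measure. The proof needs no topology on the set of measures and no minimax theorem.
\end{abstract}

\section{Introduction}

A duality theorem of Kantorovich type identifies the least cost of dominating a function with its largest expectation over a class of measures; see \cite{villani} for the classical case. Given a \emph{quotient set} $\cI$ of functions on a space $\Om$, one defines
\begin{equation}\label{e.phi}
\Phi(\xi;\cI):=\inf\{c\in\R : \xi\le c+\ell \text{ for some }\ell\in\cI\}
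\end{equation}
and looks for a set $\cQ$ of probability measures such that $\Phi(\xi;\cI)=\sup_{Q\in\cQ}\E_Q[\xi]$. In martingale optimal transport, $\Om$ consists of price paths, $\cI$ of the gains from static and dynamic trading, and $\cQ$ of martingale laws. Cheridito, Kiiski, Pr\"omel and Soner \cite{CKPS} established this representation when $\Om$ is any set of non-negative c\`adl\`ag paths that is closed in Jakubowski's $S$-topology \cite{jak97,jak18}. Our aim is a simpler proof of their theorem.

The problem goes back to \cite{BHLP} in discrete time and to \cite{GHLT} in continuous time. Pathwise dualities for uniformly continuous functions were obtained by discretization in \cite{DS1,DS2}, and the $S$-topology was brought to the subject in \cite{GTT}. Limits inferior of simple integrals, which originate in \cite{vovk,PP}, led in \cite{BKPT} to a duality for semicontinuous functions on $\sigma$-compact sets of continuous paths. Borel functions are reached in \cite{BNT,BKN,CKPS} through Choquet's capacitability theorem \cite{choquet}, following Kellerer \cite{kellerer}.

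The argument in \cite{CKPS} is the only proof of the full theorem known to us. It controls growth by the pathwise Doob inequality of \cite{ABPST} and oscillations by up-crossing strategies. It then proves continuity in the $\beta_0$-topology and applies the Fenchel--Moreau theorem. Semicontinuous functions are treated with Prokhorov's theorem for non-metrizable spaces and a minimax theorem, and Borel functions with a functional version of Choquet's theorem. Separate truncation results handle unbounded functions.

We replace this chain by three observations.
\begin{enumerate}
\item The error made in delta hedging $|X_T|^q$ is a sum of non-negative terms. If one rebalances whenever the price has moved by a fixed relative amount, this sum bounds both the number of moves and the running maximum. Adding over all scales gives a coercive function $V$ of finite price (Theorem~\ref{t.local}).
\item Upper semicontinuous functions of order $p<q$ that decrease to zero eventually lie below $\ve V$ (Proposition~\ref{p.dini}). This one fact gives the countable additivity of the dual elements and the only truncation estimate we need.
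\item The Hahn--Banach theorem, in the form of Mazur and Orlicz, can be applied to all continuous majorants of a semicontinuous function at once (Proposition~\ref{p.key}). It returns a single martingale measure, so no limit of measures is taken. Both dualities follow from this proposition.
\end{enumerate}
Beyond basic topology, measure theory and martingale theory, we use the three classical theorems stated in Appendix~\ref{a.classical} and the fact that $S$ is coarser than Skorokhod's $J_1$-topology. No result of \cite{CKPS} is used.

Several ideas are borrowed. Localization by a countable sum of strategies, and the use of time averages to test the martingale property, come from \cite{CKPS}. Coercive weights appear as hypotheses in \cite{ABPS,BKPT}. The hedging error is a sum of Bregman divergences, which are used for martingale inequalities in \cite{BW}. Our extraction of $S$-convergent subsequences is Jakubowski's \cite{jak97,jak18}. The passage from continuity from above to measures by the Daniell--Stone theorem follows \cite{CKT,BCK}. Finally, the short exhaustion argument for Borel functions is the idea behind Choquet's theorem, arranged like Ulam's proof of tightness.

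Sections~\ref{s.setup} and~\ref{s.main} contain the definitions and the theorem. The easy inequality is proved in Section~\ref{s.lower}. Section~\ref{s.cont} constructs $V$ and identifies the sub-gradients of $\Phi$, and Section~\ref{s.proof} completes the proof. Two appendices collect the topological facts and the cited theorems.

\section{Set-up}\label{s.setup}

The setting is that of \cite{CKPS}. Fix $T>0$ and let $\cD$ be the space of c\`adl\`ag paths $\om\colon[0,T]\to\R^d_+$. Throughout, $\Om$ is a non-empty $S$-closed subset of $\cD$. Unless we say otherwise, it carries the topology $S^*$ generated by its real-valued $S$-continuous functions; see Appendix~\ref{a.top}. We write
\[
X_t(\om):=\om(t),\qquad X_*:=\sup_{t\le T}|X_t|,\qquad
X_{s,t}:=\frac1{t-s}\int_s^tX_u\,du\quad(s<t),
\]
where $|\cdot|$ is the Euclidean norm. The filtration $\F=(\cF_t)$ is given by $\cF_t:=\bigcap_{s>t}\sigma(X_u:u\le s)$ for $t<T$ and $\cF_T:=\sigma(X_u:u\le T)$. By Lemma~\ref{l.top}, $\cF_T$ is the Borel $\sigma$-field, and all probability measures on it are Radon.

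\subsection{Riesz spaces}

For $r>0$, let $\cB_r(\Om)$ consist of the Borel functions $\xi$ with $|\xi|\le C(1+X_*^r)$ for some constant $C$. Its upper semicontinuous, continuous and non-negative members form $\cU_r(\Om)$, $\cC_r(\Om)$ and $\cB_r^+(\Om)$, respectively. The bounded continuous functions form $\cC_b(\Om)$. We fix exponents $1\le p<q$, and $\cC_{q,p}(\Om)$ denotes the set of $\xi\in\cC_q(\Om)$ with $\xi^-\in\cC_p(\Om)$.

\subsection{The standing assumption}

\begin{asm}\label{asm}
The set $\cG$ is a convex cone in $\cC_{q,p}(\Om)$, and $|X_T|^q\le c_q+\xi_q$ for some constant $c_q\ge0$ and some $\xi_q\in\cG$.
\end{asm}

Let $\cQ(\cG)$ be the set of probability measures $Q$ on $\cF_T$ under which $X$ is an $\F$-martingale and $\E_Q[\gamma]\le0$ for every $\gamma\in\cG$. Its support functional is
\[
\sig(\xi):=\sup_{Q\in\cQ(\cG)}\E_Q[\xi],\qquad\text{with }\sup\emptyset:=-\infty .
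\]

\subsection{Integrals and quotient sets}

A \emph{simple integrand} $H=(\tau_n,h_n)_{n\ge0}$ is given by stopping times $\tau_0\le\tau_1\le\cdots$, which reach $T$ after finitely many steps on each path, and by $\cF_{\tau_n}$-measurable positions $h_n\in\cB_{q-1}(\Om)^d$. Its integral is
\[
(H\cdot X)_t:=\sum_{n\ge0}h_n\cdot(X_{\tau_{n+1}\wedge t}-X_{\tau_n\wedge t}),\qquad t\in[0,T].
\]
There is no loss in assuming $\tau_n\le T$. The class $\cH$ of \emph{admissible integrands} consists of the sequences $H=(H^k)_{k\ge1}$ of simple integrands for which some $\lambda\in\cB_q^+(\Om)$ satisfies $(H^k\cdot X)_t\ge-\lambda$ for all $k$ and $t$. For these, $(H\cdot X)_t:=\liminf_k(H^k\cdot X)_t$. The first quotient set is
\[
\cI(\cG):=\{\gamma+(H\cdot X)_T:\gamma\in\cG,\ H\in\cH\}.
\]
A set of Borel functions $\Om\to[-\infty,\infty]$ is \emph{Fatou-closed} if it contains $\liminf_n\ell_n$ whenever it contains all $\ell_n$ and $\inf_n\ell_n\ge-\lambda$ for some $\lambda\in\cB^+_q(\Om)$. The second quotient set, $\hcI(\cG)$, is the smallest Fatou-closed set containing $\cI(\cG)$.

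With the notation \eqref{e.phi}, put $\Phi:=\Phi(\,\cdot\,;\cI(\cG))$ and $\hPhi:=\Phi(\,\cdot\,;\hcI(\cG))$. Both functionals are monotone and commute with the addition of constants, and $\hPhi(\xi)\le\Phi(\xi)\le\sup\xi$. Simple integrands can be added by merging their stopping times, and the limit inferior is super-additive. Hence $\Phi$ is sub-additive and positively homogeneous on $\{\Phi<\infty\}$.

\section{Main result}\label{s.main}

\begin{thm}[{\cite[Theorem~3.1]{CKPS}}]\label{t.main}
If Assumption~\ref{asm} holds, then
\begin{align}
\Phi(\xi;\cI(\cG))&=\sig(\xi)\quad\text{for every }\xi\in\cU_p(\Om),\label{e.dual1}\\
\Phi(\xi;\hcI(\cG))&=\sig(\xi)\quad\text{for every }\xi\in\cB_p(\Om).\label{e.dual2}
\end{align}
\end{thm}

The set $\cQ(\cG)$ may be empty; the proof covers this case without change. It also never uses the sign of the paths, so the theorem remains true with $\R^d$ in place of $\R^d_+$.

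\section{The lower bound}\label{s.lower}

\begin{lem}\label{l.lower}
$\sig\le\hPhi\le\Phi$ on $\cB_p(\Om)$.
\end{lem}

\begin{proof}
Let $Q\in\cQ(\cG)$. Assumption~\ref{asm} and Doob's inequality give $\E_Q[X_*^q]<\infty$, so all members of $\cB_q(\Om)$ are integrable. By Fatou's lemma,
\[
\cK:=\{\ell\text{ Borel}:\E_Q[\ell^-]<\infty,\ \E_Q[\ell]\le0\}
\]
is Fatou-closed. Let $(H^k)\in\cH$. By optional sampling, the partial sums of the series $(H^k\cdot X)_T$ have mean zero, and they are bounded below by $-\lambda$. Thus $(H^k\cdot X)_T\in\cK$, and then $\liminf_k(H^k\cdot X)_T\in\cK$. Adding $\gamma\in\cG$ shows that $\cI(\cG)\subset\cK$, and so $\hcI(\cG)\subset\cK$. Therefore $\xi\le c+\ell$ with $\ell\in\hcI(\cG)$ implies $\E_Q[\xi]\le c$.
\end{proof}

\section{Continuity on $\cU_p(\Om)$}\label{s.cont}

\subsection{Localization}

\begin{thm}\label{t.local}
There is a function $V\colon\Om\to[1,\infty]$ with $V\ge1+X_*^q$ and $\Phi(V)<\infty$ such that every sequence on which $V$ is bounded has a subsequence converging in $\Om$.
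\end{thm}

\begin{proof}
\emph{Step 1.} Let $\phi(x):=|x|^q$ and
\[
b(x,y):=\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x),\qquad x,y\in\R^d .
\]
The function $b$ is continuous and homogeneous of degree $q$. It vanishes on the diagonal and, by strict convexity, is positive elsewhere. For $\delta>0$, it therefore has a minimum $\kappa_\delta>0$ on the compact set $\{|x|+|y|=1,\ |y-x|\ge\delta|x|\}$. By homogeneity,
\begin{equation}\label{e.b}
|y-x|\ge\delta(1+|x|)\quad\Longrightarrow\quad
b(x,y)\ge\kappa_\delta(|x|+|y|)^q\ge\kappa_\delta(\delta\vee|y|)^q .
\end{equation}

\emph{Step 2.} Fix $m\ge1$ and put $\delta:=2^{-m}$. Define stopping times by $\tau_0:=0$ and
\[
\tau_{n+1}:=\inf\{t>\tau_n:|X_t-x_n|>\delta(1+|x_n|)\}\wedge T,\qquad x_n:=X_{\tau_n}.
\]
By right-continuity, $|x_n-x_{n-1}|\ge\delta(1+|x_{n-1}|)$ if $n\ge1$ and $\tau_n<T$. As the paths have left limits, $N_m:=\min\{n:\tau_n=T\}$ is finite. Since $|\nabla\phi(x)|=q|x|^{q-1}$, the sequence $H^m:=(\tau_n,-\nabla\phi(x_n))_{n\ge0}$ is a simple integrand. Telescoping gives
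\begin{equation}\label{e.hedge}
|X_t|^q+(H^m\cdot X)_t=|X_0|^q+\sum_{n\ge0}b(X_{\tau_n\wedge t},X_{\tau_{n+1}\wedge t})\ge0 .
\end{equation}
Let $W_m$ be the value of \eqref{e.hedge} at $t=T$. By \eqref{e.b},
\begin{equation}\label{e.W}
W_m\ge|x_0|^q+\kappa_\delta\sum_{1\le n<N_m}(\delta\vee|x_n|)^q .
\end{equation}
Moreover, $X_*\le1+|X_T|+2\max_{n<N_m}|x_n|$ by the choice of the $\tau_n$. Taking $m=1$, we find a constant $C$ such that
\[
V:=C\Big(1+|X_T|^q+\sum_{m\ge1}2^{-m}W_m\Big)\ge1+X_*^q .
\]
By \eqref{e.hedge}, the integrals of $\sum_{m\le k}2^{-m}H^m$, $k\ge1$, are bounded below by $-X_*^q$. These sums thus form an element $H$ of $\cH$, and
\[
V=C\big(1+2|X_T|^q+(H\cdot X)_T\big)\le C\big(1+2c_q+2\xi_q+(H\cdot X)_T\big).
\]
Hence $\Phi(V)\le C(1+2c_q)$.

\emph{Step 3.} Suppose that $\sup_jV(\om_j)<\infty$. Then $R:=1+\sup_jX_*(\om_j)$ is finite, and by \eqref{e.W} so is $n_m:=\sup_jN_m(\om_j)$ for each $m$. With the times and values of Step~2 evaluated at $\om_j$, and with $x_{-1}:=0$, set
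\[
v^m_j:=\sum_{n=0}^{n_m}(x_n-x_{n-1})\one_{[\tau_n,T]},\qquad\text{so that}\quad\|\om_j-v_j^m\|_\infty\le2^{-m}R .
\]
Pass to a diagonal subsequence along which, for each $m$, the finitely many jump times and jump sizes of $v^m_j$ converge. Their limits define a step function $v^m$. The measures $dv^m_j$ converge weakly to $dv^m$, and $v^m_j(t)\to v^m(t)$ for $t=T$ and for all but finitely many other $t$. By right-continuity, $v^m\in\cD$ and $\|v^m-v^k\|_\infty\le(2^{-m}+2^{-k})R$. So $(v^m)$ has a uniform limit $\om\in\cD$, and $\|\om-v^m\|_\infty\le2^{-m}R$. By Definition~\ref{d.S}, this means that $\om_j\rightharpoonup_S\om$. Since $\Om$ is $S$-closed, $\om\in\Om$.
\end{proof}

In particular, $\Phi<\infty$ on $\cB_q(\Om)$.

\subsection{Continuity from above}

\begin{prop}\label{p.dini}
If $\eta_n\in\cU_p(\Om)$ and $\eta_n\downarrow0$ pointwise, then $\lim_n\Phi(\eta_n)\le0$.
\end{prop}

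\begin{proof}
Let $\ve>0$. It suffices to find $n$ with $\eta_n\le\ve V$, for then $\Phi(\eta_n)\le\ve\Phi(V)$. If there is none, there are paths $\om_n$ and a constant $C$ with
\[
\ve V(\om_n)<\eta_n(\om_n)\le\eta_1(\om_n)\le CV(\om_n)^{p/q}.
\]
As $p<q$, the numbers $V(\om_n)$ are bounded, so a subsequence of $(\om_n)$ converges to some $\om\in\Om$. For $n\ge k$ we have $\eta_k(\om_n)\ge\eta_n(\om_n)>\ve$. Upper semicontinuity gives $\eta_k(\om)\ge\ve$ for every $k$, a contradiction.
\end{proof}

\subsection{Sub-gradients}

\begin{prop}\label{p.sub}
If $L\colon\cC_p(\Om)\to\R$ is linear and $L\le\Phi$, then $L=\E_Q$ for some $Q\in\cQ(\cG)$.
\end{prop}

\begin{proof}
\emph{Step 1.} Since $L(f)\le\sup f$, the functional $L$ is positive and $L(1)=1$. By Proposition~\ref{p.dini}, $L(f_n)\to0$ whenever $f_n\downarrow0$. Theorem~\ref{t.ds} and Lemma~\ref{l.top}(ii) yield a probability measure $Q$ on $\cF_T$ with $L=\E_Q$. By monotone convergence, $\E_Q[g]\le\Phi(g)$ whenever $g$ is an increasing limit of functions in $\cC_p(\Om)$. This applies to $X_*$ by Lemma~\ref{l.top}(i), and to $\gamma=\lim_n\gamma\wedge n$ for $\gamma\in\cG$. Hence $\E_Q[X_*]<\infty$ and $\E_Q[\gamma]\le0$.

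\emph{Step 2.} Let $s<t\le T$ and let $Y\in\cC_b(\Om)^d$ be $\cF_s$-measurable. Buying $Y/k$ at each of the times $u_j:=s+j(t-s)/k$, $0\le j<k$, is a simple integrand $H^k$ with
\[
(H^k\cdot X)_u=\frac1k\sum_{j<k}Y\cdot(X_u-X_{u_j\wedge u})\ge-2\|Y\|_\infty X_* .
\]
C\`adl\`ag paths are Riemann integrable, so $(H^k\cdot X)_T\to Y\cdot(X_T-X_{s,t})$. This limit thus lies in $\cI(\cG)$, and it lies in $\cC_p(\Om)$ by Lemma~\ref{l.top}(i). The same is true for $-Y$. Therefore $L\le\Phi$ gives
\begin{equation}\label{e.mart}
\E_Q[Y\cdot(X_T-X_{s,t})]=0 .
\end{equation}
The $\cF_s$-measurable members of $\cC_b(\Om)$ form an algebra. The $\sigma$-field they generate makes $X_u=\lim_{v\downarrow u}X_{u,v}$ measurable for all $u<s$, so it contains $\cF_r$ for $r<s$. By the monotone class theorem, \eqref{e.mart} holds for all bounded $\cF_r$-measurable $Y$ when $r<s<t$. Letting $s,t\downarrow r$, we obtain $\E_Q[Y\cdot(X_T-X_r)]=0$ by dominated convergence. So $X$ is a martingale under $Q$.
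\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

By Lemma~\ref{l.lower}, only the inequalities ``$\le$'' remain. Both come from the next result.

\begin{prop}\label{p.key}
If $\eta\in\cU_p(\Om)$ is bounded above, then
\[
\inf\{\Phi(f):f\in\cC_b(\Om),\ f\ge\eta\}\le\sig(\eta).
\]
\end{prop}

\begin{proof}
The set $\cA:=\{f\in\cC_b(\Om):f\ge\eta\}$ is convex and non-empty. We may assume that $\inf_\cA\Phi>-\infty$. Fix $f_0\in\cA$. Since $\Phi(f_0)\le\Phi(f)+\Phi(f_0-f)$, the sublinear functional $\Phi$ is real-valued on $\cC_p(\Om)$. Theorem~\ref{t.mo} provides a linear $L\le\Phi$ on $\cC_p(\Om)$ with $\inf_\cA L=\inf_\cA\Phi$. By Proposition~\ref{p.sub}, $L=\E_Q$ for some $Q\in\cQ(\cG)$. By Lemma~\ref{l.top}(iii) and monotone convergence, $\inf_\cA L=\E_Q[\eta]$.
\end{proof}

\subsection{Duality on $\cU_p(\Om)$}

Let $\xi\in\cU_p(\Om)$. By monotonicity and Proposition~\ref{p.key}, $\Phi(\xi\wedge n)\le\sig(\xi\wedge n)\le\sig(\xi)$. Hence
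\[
\Phi(\xi)\le\Phi(\xi\wedge n)+\Phi((\xi-n)^+)\le\sig(\xi)+\Phi((\xi-n)^+).
\]
Proposition~\ref{p.dini}, applied to $(\xi-n)^+$, proves \eqref{e.dual1}.\qed

\subsection{Duality on $\cB_p(\Om)$}

Let $\xi\in\cB_p(\Om)$ and let $c<\hPhi(\xi)$ be real. We show that $c\le\sig(\xi)$. Choose $C\ge0$ with $\lambda:=C(1+X_*^p)\ge-\xi$. For a Borel set $A$, put
\[
\xi_A:=\xi\one_A-\lambda\one_{\Om\setminus A}.
\]

\emph{Step 1.} If $A_n\uparrow A$ and $\hPhi(\xi_A)>c$, then $\hPhi(\xi_{A_n})>c$ for some $n$. Indeed, otherwise there are $\ell_n\in\hcI(\cG)$ with $\xi_{A_n}\le c+1/n+\ell_n$. They satisfy $\ell_n\ge-\lambda-|c|-1$, so $\ell:=\liminf_n\ell_n\in\hcI(\cG)$. But $\xi_A\le c+\ell$, a contradiction.

\emph{Step 2.} By Lemma~\ref{l.top}(ii) and Theorem~\ref{t.polish}, $\Om$ has a Polish topology $\cT\supset S^*$, with the same Borel sets, for which $\xi$ is continuous. Fix a complete metric for $\cT$. For each $k\ge1$, countably many closed balls of radius $1/k$ cover $\Om$. Starting from $A_0:=\Om$, Step~1 therefore gives $\cT$-closed sets $A_1\supset A_2\supset\cdots$ such that $\hPhi(\xi_{A_k})>c$ and $A_k$ is covered by finitely many of these balls.

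The set $K:=\bigcap_kA_k$ is closed and totally bounded, hence $\cT$-compact. Every $\cT$-open set $O\supset K$ contains some $A_k$. Otherwise, points $\om_k\in A_k\setminus O$ would form a totally bounded sequence, which would have a cluster point in $K\setminus O$.

\emph{Step 3.} The function $\xi_K$ is bounded above. It belongs to $\cU_p(\Om)$, because
\[
\{\xi_K\ge a\}=\{\lambda\le-a\}\cup(K\cap\{\xi\ge a\}),\qquad a\in\R,
\]
where the first set is $S^*$-closed by Lemma~\ref{l.top}(i) and the second is $\cT$-compact, hence $S^*$-closed. Let $f\in\cC_b(\Om)$ satisfy $f\ge\xi_K$, and let $\ve>0$. The $\cT$-open set $\{f+\ve>\xi\}$ contains $K$, and therefore some $A_k$. Since also $f\ge-\lambda$, we have $f+\ve\ge\xi_{A_k}$, and so
\[
\Phi(f)+\ve\ge\hPhi(\xi_{A_k})>c .
\]
Proposition~\ref{p.key} now gives $c\le\sig(\xi_K)\le\sig(\xi)$. This proves \eqref{e.dual2}.\qed

\appendix

\section{Appendix: The topologies $S$ and $S^*$}\label{a.top}

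\begin{dfn}[Jakubowski \cite{jak97}]\label{d.S}
{\rm For paths in $\cD$, write $\om_j\rightharpoonup_S\om$ if for every $\ve>0$ there are $v_j,v\in\cD$ of finite variation such that $\|\om_j-v_j\|_\infty\le\ve$ for all $j$, $\|\om-v\|_\infty\le\ve$, and
\[
\int_{[0,T]}f\,dv_j\to\int_{[0,T]}f\,dv\quad\text{for all continuous }f .
\]
Here $v_j(0-)=v(0-)=0$. A set is \emph{$S$-closed} if it contains the $\rightharpoonup_S$-limits of its sequences.}
\end{dfn}

Thus $\rightharpoonup_S$ implies convergence in $S$, and on $\Om$ also in the coarser topology $S^*$. A real function on $\Om$ is $S^*$-continuous exactly when it is continuous along $\rightharpoonup_S$.

\begin{lem}\label{l.top}
\begin{enumerate}
\item[{\rm(i)}] The maps $X_T$ and $X_{s,t}$ are continuous, and $S^*$ is Hausdorff. The function $X_*$ is an increasing limit of non-negative continuous functions, and hence lower semicontinuous.
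\item[{\rm(ii)}] The space $(\Om,J_1)$ is Polish and $S^*\subset J_1$. The Borel $\sigma$-fields of both topologies equal $\sigma(\cC_b(\Om))=\cF_T$, and every probability measure on $\cF_T$ is Radon.
\item[{\rm(iii)}] An upper semicontinuous function $\eta\colon\Om\to\R$ that is bounded above is a decreasing limit of functions in $\cC_b(\Om)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $v$ of finite variation, $v(T)=\int dv$ and $\int_0^tv(u)\,du=\int(t-u)^+dv(u)$. Continuity follows from Definition~\ref{d.S}. By right-continuity of the paths, $X_T$ and the $X_{s,t}$ with rational $s,t$ separate points and generate $\cF_T$, and the supremum of their norms is $X_*$.

(ii) The $S$-topology is coarser than $J_1$; see \cite[Theorem~2.13]{jak97} or \cite[Section~4]{jak18}. So $\Om$ is $J_1$-closed, and $(\Om,J_1)$ is Polish with Borel $\sigma$-field $\cF_T$ \cite[Section~12]{billingsley}. By (i), $\cF_T\subset\sigma(\cC_b(\Om))$, so all four $\sigma$-fields agree. A probability measure on $\cF_T$ is inner regular with respect to the $J_1$-compact sets, and these are $S^*$-compact.

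(iii) Being generated by real functions, $S^*$ is completely regular. So if $r>\eta(\om)$, some continuous $g\colon\Om\to[0,1]$ vanishes at $\om$ and equals $1$ on $\{\eta\ge r\}$. Then $r+(\sup\eta-r)^+g$ dominates $\eta$ and equals $r$ at $\om$. Hence the sets $\{(\om,r):f(\om)<r\}$ with $\eta\le f\in\cC_b(\Om)$ cover $\{(\om,r):\eta(\om)<r\}$. They are open in the second countable space $(\Om,J_1)\times\R$, so countably many of them suffice. The successive minima of the corresponding functions decrease to $\eta$.
\end{proof}

\section{Appendix: Three classical theorems}\label{a.classical}

\begin{thm}[Mazur--Orlicz \cite{MO}; {\cite[Lemma~1.6]{simons}}]\label{t.mo}
Let $P$ be a real-valued sublinear functional on a real vector space, and let $\cA$ be a non-empty convex subset. Then there is a linear functional $L\le P$ with $\inf_\cA L=\inf_\cA P$.
\end{thm}

For finite $a:=\inf_\cA P$, this is the Hahn--Banach theorem for the sublinear functional $g\mapsto\inf\{P(g+tf)-ta:t\ge0,\ f\in\cA\}$.

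\begin{thm}[Daniell--Stone; {\cite[Theorem~7.8.1]{bogachev}}]\label{t.ds}
Let $\cX$ be a vector lattice of real functions that contains the constants. Let $L$ be a positive linear functional on $\cX$ such that $L(1)=1$ and $L(f_n)\to0$ whenever $f_n\downarrow0$ pointwise. Then $L=\E_Q$ on $\cX$ for a probability measure $Q$ on $\sigma(\cX)$.
\end{thm}

\begin{thm}[{\cite[Theorem~13.11]{kechris}}]\label{t.polish}
A real-valued Borel function on a Polish space is continuous for some finer Polish topology with the same Borel sets.
\end{thm}

\begin{thebibliography}{99}

\bibitem{ABPS} B.~Acciaio, M.~Beiglb\"ock, F.~Penkner, and W.~Schachermayer. A model-free version of the fundamental theorem of asset pricing and the super-replication theorem. \emph{Math. Finance}, 26:233--251, 2016.

\bibitem{ABPST} B.~Acciaio, M.~Beiglb\"ock, F.~Penkner, W.~Schachermayer, and J.~Temme. A trajectorial interpretation of Doob's martingale inequalities. \emph{Ann. Appl. Probab.}, 23:1494--1505, 2013.

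\bibitem{BCK} D.~Bartl, P.~Cheridito, and M.~Kupper. Robust expected utility maximization with medial limits. \emph{J. Math. Anal. Appl.}, 471:752--775, 2019.

\bibitem{BKN} D.~Bartl, M.~Kupper, and A.~Neufeld. Pathwise superhedging on prediction sets. \emph{Finance Stoch.}, 24:215--248, 2020.

\bibitem{BKPT} D.~Bartl, M.~Kupper, D.~J. Pr\"omel, and L.~Tangpi. Duality for pathwise superhedging in continuous time. \emph{Finance Stoch.}, 23:697--728, 2019.

\bibitem{BHLP} M.~Beiglb\"ock, P.~Henry-Labord\`ere, and F.~Penkner. Model-independent bounds for option prices: a mass transport approach. \emph{Finance Stoch.}, 17:477--501, 2013.

\bibitem{BNT} M.~Beiglb\"ock, M.~Nutz, and N.~Touzi. Complete duality for martingale optimal transport on the line. \emph{Ann. Probab.}, 45:3038--3074, 2017.

\bibitem{billingsley} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

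\bibitem{bogachev} V.~I. Bogachev. \emph{Measure Theory}, Vol.~II. Springer, 2007.

\bibitem{BW} K.~Bogdan and M.~Wi\c{e}cek. Burkholder inequality by Bregman divergence. arXiv:2103.06358, 2021.

\bibitem{CKPS} P.~Cheridito, M.~Kiiski, D.~J. Pr\"omel, and H.~M. Soner. Martingale optimal transport duality. \emph{Math. Ann.}, 379:1685--1712, 2021. arXiv:1904.04644.

\bibitem{CKT} P.~Cheridito, M.~Kupper, and L.~Tangpi. Representation of increasing convex functionals with countably additive measures. arXiv:1502.05763, 2015.

\bibitem{choquet} G.~Choquet. Forme abstraite du th\'eor\`eme de capacitabilit\'e. \emph{Ann. Inst. Fourier}, 9:83--89, 1959.

\bibitem{DS1} Y.~Dolinsky and H.~M. Soner. Martingale optimal transport and robust hedging in continuous time. \emph{Probab. Theory Related Fields}, 160:391--427, 2014.

\bibitem{DS2} Y.~Dolinsky and H.~M. Soner. Martingale optimal transport in the Skorokhod space. \emph{Stochastic Process. Appl.}, 125:3893--3931, 2015.

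\bibitem{GHLT} A.~Galichon, P.~Henry-Labord\`ere, and N.~Touzi. A stochastic control approach to no-arbitrage bounds given marginals, with an application to lookback options. \emph{Ann. Appl. Probab.}, 24:312--336, 2014.

\bibitem{GTT} G.~Guo, X.~Tan, and N.~Touzi. Tightness and duality of martingale transport on the Skorokhod space. \emph{Stochastic Process. Appl.}, 127:927--956, 2017.

\bibitem{jak97} A.~Jakubowski. A non-Skorohod topology on the Skorohod space. \emph{Electron. J. Probab.}, 2(4):1--21, 1997.

\bibitem{jak18} A.~Jakubowski. New characterizations of the $S$ topology on the Skorokhod space. \emph{Electron. Commun. Probab.}, 23(2):1--16, 2018.

\bibitem{kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{kellerer} H.~G. Kellerer. Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete}, 67:399--432, 1984.

\bibitem{MO} S.~Mazur and W.~Orlicz. Sur les espaces m\'etriques lin\'eaires (II). \emph{Studia Math.}, 13:137--179, 1953.

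\bibitem{PP} N.~Perkowski and D.~J. Pr\"omel. Pathwise stochastic integrals for model free finance. \emph{Bernoulli}, 22:2486--2520, 2016.

\bibitem{simons} S.~Simons. \emph{From Hahn--Banach to Monotonicity}. Lecture Notes in Mathematics 1693. Springer, second edition, 2008.

\bibitem{villani} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{vovk} V.~Vovk. Continuous-time trading and the emergence of probability. \emph{Finance Stoch.}, 16:561--609, 2012.

\end{thebibliography}

\end{document}
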